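\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=25truemm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\QS}{\mathcal{S}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bl}{\bm{\lambda}}
\newcommand{\ov}{\overline}
\newcommand{\off}{\mathrm{off}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\sgn}{sgn}
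\DeclareMathOperator{\Spec}{Spec}

\title{Symmetries of Quiver Schemes via Families of Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short, self-contained proofs of the two main theorems of Terada and Yamakawa on quiver schemes: the existence of reflection isomorphisms and the invariance under regularization. Both are reduced to linear algebra over a commutative ring.
\end{abstract}

\subsection*{Keywords}
Quiver with multiplicities, Quiver scheme, Reflection functor, Regularization

\section{Introduction}

Consider a finite quiver $\sQ$ without edge-loops, with vertex set $I$ and a positive integer $d_i$ at each vertex. Write $\bd=(d_i)$, $R_d=\C[\epsilon]/(\epsilon^d)$ and $R_{\bd}=\bigoplus_{i\in I}R_{d_i}$. Building on work of Yamakawa~\cite{Y} and Geiss--Leclerc--Schr\"oer~\cite{GLS}, Hausel--Wong--Wyss~\cite{HWW} attached to $\bl\in R_{\bd}$ and $\bv\in\Z_{\ge0}^I$ the \emph{quiver scheme} $\QS_{\sQ,\bd}(\bl,\bv)$. It is the spectrum of the ring of invariants of a moment map fibre, for a group which is in general not reductive.

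When all the $d_i$ equal $1$, these are quiver varieties, whose Weyl group symmetries were constructed by Lusztig~\cite{L}, Maffei~\cite{M} and Nakajima~\cite{N}. In general $(\sQ,\bd)$ determines a symmetrizable generalized Cartan matrix, and its simple reflections act by maps $r_i$ on $R_{\bd}$ and $s_i$ on $\Z^I$. Terada and Yamakawa~\cite{TY} proved the following two theorems, which extend results of \cite{Y}.

\begin{thm}[see Section~\ref{sec:ref}]\label{thm:ref}
Let $\bl\in R_{\bd}$ and $\bv\in\Z_{\ge0}^I$. For every vertex $i$ at which $\lambda_i$ is a unit, there is an isomorphism of $\C$-schemes
\[
\mathcal F_i\colon \QS_{\sQ,\bd}(\bl,\bv)\xrightarrow{\sim}\QS_{\sQ,\bd}(r_i(\bl),s_i(\bv)).
\]
\end{thm}

\begin{thm}[see Section~\ref{sec:reg}]\label{thm:reg}
Let $\bl\in R_{\bd}$ and $\bv\in\Z_{\ge0}^I$. Assume that the vertices $1,\dots,l$ form an irregular leg with base $0$, and that $\lambda_i+\dots+\lambda_j$ is a unit whenever $1\le i\le j\le l$. If $(\check\sQ,\check\bd,\check\bl,\check\bv)$ is the regularization along this leg, then
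\[
\QS_{\sQ,\bd}(\bl,\bv)\simeq\QS_{\check\sQ,\check\bd}(\check\bl,\check\bv).
\]
\end{thm}

The second theorem is stated in \cite{TY} for $v_0\ge\dots\ge v_l$. In the remaining cases both sides turn out to be empty.

The proof of Theorem~\ref{thm:ref} in \cite{TY} takes the quotient at the vertex $i$ first. It identifies this quotient through a theorem of \cite{HWW}, which exhibits a moment map fibre as a principal bundle over a coadjoint orbit. It then follows the other moment maps coefficient by coefficient and passes to geometric quotients. The proof of Theorem~\ref{thm:reg} needs, in addition, Boalch's shifting trick~\cite{B1} and a theorem of Hiroe--Yamakawa~\cite{HY} on the equivariant symplectic linearization of certain coadjoint orbits.

The proofs below use none of these results and construct no intermediate quotient. An invariant function is the same thing as a rule that assigns an element of $A$ to each family of representations over a ring $A$ (Proposition~\ref{prop:fam}). It is therefore enough to transform families. For Theorem~\ref{thm:ref}, the equation at $i$ takes the form $ab=-\lambda_i$, and we replace the module at $i$ by $\Ker a$. The formula for $r_i$ then comes from the elementary identities \eqref{eq:id}. For Theorem~\ref{thm:reg}, we replace the leg by one diagonalizable operator and parametrize that operator by the formula \eqref{eq:T}. Only textbook commutative algebra is assumed.

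The ingredients have the following origins. The kernel construction is due to Crawley-Boevey--Holland~\cite{CBH} when all $d_i=1$; see also \cite{CBK}. Its version with multiplicities and $\bl=0$ is in \cite{GLS}. The adjunctions of Lemma~\ref{lem:adj} occur in \cite{GLS,TY}, and the shift of $ba$ by $\lambda_i$ is also the basis of the constructions in \cite{Y,TY}. Our families are those of Hoskins--Jackson--Vernet~\cite{HJV} with the moment map equations imposed, and Proposition~\ref{prop:fam} is an instance of the standard description of functions on a quotient stack. Lemma~\ref{lem:leg} is a version for families of the leg construction in \cite{CB,HWW}. The idea of the triangular coordinates in Lemma~\ref{lem:tri} comes from \cite{HY}, where it is used to establish the quiver description proposed in \cite{B2}. Our contribution is the shorter route through these ideas, with a direct proof of each step.

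Section~\ref{sec:qs} contains the definitions and the reduction to families. Theorem~\ref{thm:ref} is proved in Section~\ref{sec:ref} and, independently, Theorem~\ref{thm:reg} in Section~\ref{sec:reg}.

Unadorned tensor products are over $\C$. The letter $A$ denotes a finitely generated commutative $\C$-algebra, all maps between $A$-modules are $A$-linear, and projective modules are finitely generated. A scalar also stands for multiplication by it.

\section{Quiver schemes}\label{sec:qs}

\subsection{Preliminaries}

Let $d=cf$ with $c,f$ positive integers. Sending the variable of $R_c$ to $\epsilon^f$ makes $R_d$ a free $R_c$-module with basis $1,\epsilon,\dots,\epsilon^{f-1}$. Let $\tau=\tau_{c,d}\colon R_d\to R_c$ take the coefficient of $\epsilon^{f-1}$ in this basis. For an $R_c$-linear map $C$ between $A\otimes R_d$-modules, set
\[
\pr(C)=\pr_{c,d}(C)=\sum_{k=0}^{f-1}\epsilon^kC\epsilon^{f-1-k}.
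\]
This map is $R_d$-linear, because $[\epsilon,\pr(C)]=[\epsilon^f,C]=0$.

An $A\otimes R_c$-module $\W$ comes with $R_c$-linear maps
\[
\W\xrightarrow{\ \iota\ }R_d\otimes_{R_c}\W\xrightarrow{\ \pi\ }\W,
\qquad \iota(w)=1\otimes w,\quad \pi(r\otimes w)=\tau(r)w.
\]
For $r\in R_d$ we have
\begin{equation}\label{eq:id}
\pi r\iota=\tau(r),\qquad \pr(r)=f\epsilon^{f-1}r,\qquad \pr(\iota\pi)=1.
\end{equation}
The first two identities hold by definition. For the third, evaluate on $\epsilon^n\otimes w$ and use $\tau(\epsilon^{f-1-k+n})=\delta_{kn}$ for $0\le k,n<f$.

\begin{lem}\label{lem:adj}
Let $\V$ be an $A\otimes R_d$-module. Any $R_c$-linear maps $B\colon\W\to\V$ and $C\colon\V\to\W$ can be written uniquely as $B=a\iota$ and $C=\pi b$ with $R_d$-linear maps
\[
a\colon R_d\otimes_{R_c}\W\to\V,\qquad b\colon\V\to R_d\otimes_{R_c}\W.
\]
They satisfy $\pr(BC)=ab$.
\end{lem}

\begin{proof}
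The assertion about $a$ is extension of scalars. If $C=\pi b$, then $b=\pr(\iota\pi)b=\pr(\iota C)$. Conversely, $\pi\pr(\iota C)=\sum_k\tau(\epsilon^k)C\epsilon^{f-1-k}=C$. Finally, $\pr(BC)=a\pr(\iota\pi)b=ab$.
\end{proof}

\subsection{Quiver schemes and families}

Let $H$ consist of the arrows of $\sQ$ and their reverses. Write $s(h)$, $t(h)$ and $\ov h$ for the source, target and reverse of $h\in H$. Put $\sgn(h)=1$ on the arrows of $\sQ$ and $\sgn(h)=-1$ on their reverses. Set
\[
d_{ij}=\gcd(d_i,d_j),\qquad f_{ij}=d_j/d_{ij},\qquad d_h=d_{s(h)t(h)}.
\]

\begin{defin}
A \emph{family} $\bB$ of type $(\bl,\bv)$ over $A$ consists of projective $A\otimes R_{d_i}$-modules $\V_i$ of constant rank $v_i$ $(i\in I)$ and $R_{d_h}$-linear maps $B_h\colon\V_{s(h)}\to\V_{t(h)}$ $(h\in H)$ such that
\begin{equation}\label{eq:mu}
\mu_i(\bB):=\sum_{t(h)=i}\sgn(h)\pr_{d_h,d_i}(B_hB_{\ov h})=-\lambda_i\qquad(i\in I).
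\end{equation}
An isomorphism of families is a collection of module isomorphisms commuting with the $B_h$. Base change along $A\to A'$ is given by $A'\otimes_A-$.
\end{defin}

The families with $\V_i=(A\otimes R_{d_i})^{v_i}$ are the $A$-points of the affine scheme $Z$ defined by the equations \eqref{eq:mu} in the matrix entries of the $B_h$. The algebraic group $G$ with $G(A)=\prod_i\GL_{v_i}(A\otimes R_{d_i})$ acts on $Z$ by change of bases. The \emph{quiver scheme} is
\[
\QS_{\sQ,\bd}(\bl,\bv)=\Spec\C[Z]^G.
\]
By convention it is empty if $\bv$ has a negative entry.

\begin{prop}\label{prop:fam}
The algebra $\C[Z]^G$ is isomorphic to the algebra of rules $\phi$ which assign an element $\phi(\bB)\in A$ to every family $\bB$ of type $(\bl,\bv)$ over every $A$, are constant on isomorphism classes, and commute with base change.

Consequently, two quiver schemes are isomorphic as soon as there are bijections between their isomorphism classes of families over all $A$ that commute with base change.
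\end{prop}

\begin{proof}
Projective modules are locally free, and inverting $u\in A\otimes R_d$ is the same as inverting $u(0)\in A$, since $u-u(0)$ is nilpotent. So, given a family $\bB$, we can cover $\Spec A$ by principal open sets over which all the $\V_i$ are free. On each of them, a choice of bases turns $\bB$ into a point of $Z$.

Let $F\in\C[Z]^G$. Its values at these points do not depend on the bases, so they glue to an element $\phi_F(\bB)\in A$. This element depends only on the isomorphism class of $\bB$. It commutes with base change because covers and bases can be pulled back.

Conversely, given $\phi$, let $F$ be its value on the tautological family over $\C[Z]$. Every $\bB\in Z(A)$ is a base change of that family, so $\phi(\bB)=F(\bB)$. Hence $F$ is invariant. The rules $\phi$ and $\phi_F$ agree locally on every family, and therefore agree. Since $\phi_F$ takes the value $F$ on the tautological family, the algebra homomorphism $F\mapsto\phi_F$ is bijective.
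\end{proof}

\begin{rem}
If one prefers to give $Z$ its reduced structure, the proposition and its proof hold with $A$ restricted to reduced algebras. Both theorems are thus proved below for either convention.
\end{rem}

\section{Reflection functors for quiver schemes}\label{sec:ref}

\subsection{Simple reflections}

Fix $i\in I$. For $j\ne i$, let $n_{ij}$ be the number of $h\in H$ from $j$ to $i$. The corresponding entry of the Cartan matrix is $c_{ij}=-n_{ij}f_{ij}$. The reflection $s_i$ changes only the $i$-th entry of $\bv$, to
\[
s_i(\bv)_i=\sum_{j\ne i}n_{ij}f_{ij}v_j-v_i.
\]
Write $\lambda_i=\sum_k\lambda_{i,k}\epsilon^k$. The map $r_i$ of \cite{TY} is given by $r_i(\bl)_i=-\lambda_i$ and
\[
r_i(\bl)_j=\lambda_j-c_{ij}\sum_{k=0}^{d_{ij}-1}\lambda_{i,d_i-f_{ji}k-1}\,\epsilon^{d_j-f_{ij}k-1}\qquad(j\ne i).
\]
The image of $\tau_{d_{ij},d_i}(\lambda_i)$ in $R_{d_j}$ is $\sum_k\lambda_{i,d_i-f_{ji}k-1}\,\epsilon^{d_j-f_{ij}k-f_{ij}}$. By the second identity of \eqref{eq:id}, the formula for $r_i$ therefore says
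\begin{equation}\label{eq:r}
r_i(\bl)_j=\lambda_j+n_{ij}\pr_{d_{ij},d_j}\bigl(\tau_{d_{ij},d_i}(\lambda_i)\bigr)\qquad(j\ne i).
\end{equation}
Both $s_i$ and $r_i$ are involutions.

\subsection{Proof of Theorem~\ref{thm:ref}}

Let $\bB$ be a family of type $(\bl,\bv)$ over $A$. The $A\otimes R_{d_i}$-module
\[
\widetilde\V=\bigoplus_{t(h)=i}R_{d_i}\otimes_{R_{d_h}}\V_{s(h)}
\]
is projective of rank $\sum_{j\ne i}n_{ij}f_{ij}v_j$, and it does not involve $\V_i$. Let $\iota_h\colon\V_{s(h)}\to\widetilde\V$ and $\pi_h\colon\widetilde\V\to\V_{s(h)}$ be given by $\iota$ and $\pi$ on the summand indexed by $h$. By Lemma~\ref{lem:adj}, the maps along the arrows at $i$ are equivalent to a pair of $R_{d_i}$-linear maps $a\colon\widetilde\V\to\V_i$ and $b\colon\V_i\to\widetilde\V$, through
\[
B_h=\sgn(h)\,a\iota_h,\qquad B_{\ov h}=\pi_hb\qquad(t(h)=i).
\]
The equation at $i$ becomes $ab=-\lambda_i$. As $\lambda_i$ is a unit, $b$ is injective and
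\begin{equation}\label{eq:split}
\widetilde\V=b\V_i\oplus\Ker a.
\end{equation}
Thus $\Ker a$ is projective of rank $s_i(\bv)_i$. If this number is negative, there is no family over a nonzero $A$, and both quiver schemes are empty. Assume that it is non-negative.

Define $\bB'$ by replacing $(\V_i,a,b)$ with
\[
\V_i'=\Ker a,\qquad a'=ba+\lambda_i\colon\widetilde\V\to\V_i',\qquad b'\colon\V_i'\hookrightarrow\widetilde\V,
\]
and keeping all other data. The map $a'$ does land in $\Ker a$, since $a(ba+\lambda_i)=(ab+\lambda_i)a=0$. The construction respects isomorphisms, and it commutes with base change by the splitting \eqref{eq:split}.

\emph{The family $\bB'$ has type $(r_i(\bl),s_i(\bv))$.} At the vertex $i$ we have $\mu_i(\bB')=a'b'=\lambda_i$. For $j\ne i$, the only terms of $\mu_j$ that change are
\[
\sgn(\ov h)\pr_{d_{ij},d_j}(B_{\ov h}B_h)=-\pr_{d_{ij},d_j}(\pi_h\,ba\,\iota_h),
\]
one for each of the $n_{ij}$ arrows $h\colon j\to i$. Now $b'a'=ba+\lambda_i$, and $\pi_h\lambda_i\iota_h=\tau_{d_{ij},d_i}(\lambda_i)$ by \eqref{eq:id}. Hence \eqref{eq:r} gives
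\[
\mu_j(\bB')=-\lambda_j-n_{ij}\pr_{d_{ij},d_j}\bigl(\tau_{d_{ij},d_i}(\lambda_i)\bigr)=-r_i(\bl)_j.
\]

\emph{The construction is involutive.} Apply it to $\bB'$, whose parameter at $i$ is $-\lambda_i$. The map $a'$ acts as $0$ and $\lambda_i$ on the two summands of \eqref{eq:split}. So $\V_i''=b\V_i$, the map $a''$ is $b'a'-\lambda_i=ba$, and $b''$ is the inclusion. Therefore $b\colon\V_i\to\V_i''$, together with the identity at the other vertices, is an isomorphism $\bB\simeq\bB''$.

The same holds if we start from a family of type $(r_i(\bl),s_i(\bv))$. Hence $\bB\mapsto\bB'$ is bijective on isomorphism classes, and Proposition~\ref{prop:fam} yields $\mathcal F_i$. \qed

\begin{rem}
The proof also gives $\mathcal F_i^2=\mathrm{id}$. The other Coxeter relations, conjectured in \cite{TY}, are not treated here.
\end{rem}

\section{Regularization}\label{sec:reg}

\subsection{Diagonalizable operators}

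Let $d\ge2$, and let $\theta_0,\dots,\theta_l\in R_d$ be such that $\theta_i-\theta_j$ is a unit for $i\neq j$. Put $p(x)=\prod_i(x-\theta_i)$. If an endomorphism $T$ of an $A\otimes R_d$-module satisfies $p(T)=0$, then by the Chinese remainder theorem the module is the direct sum of the eigenspaces $E_i=\Ker(T-\theta_i)$, and the projections onto them are fixed polynomials in $T$. We give two descriptions of such operators.

Fix a projective $A\otimes R_d$-module $\LL_0$. A \emph{chain} on $\LL_0$ consists of projective $A\otimes R_d$-modules $\LL_1,\dots,\LL_l$ and $R_d$-linear maps $a_i\colon\LL_{i-1}\to\LL_i$, $b_i\colon\LL_i\to\LL_{i-1}$ such that
\begin{equation}\label{eq:chain}
a_ib_i-b_{i+1}a_{i+1}=\theta_{i-1}-\theta_i\qquad(1\le i\le l),
\end{equation}
where $b_{l+1}a_{l+1}=0$. Isomorphisms of chains are required to be the identity on $\LL_0$.

\begin{lem}\label{lem:leg}
The formula $T=\theta_0-b_1a_1$ gives a bijection from isomorphism classes of chains on $\LL_0$ to endomorphisms $T$ of $\LL_0$ with $p(T)=0$. Under it, $\LL_i\simeq\bigoplus_{j\ge i}E_j$.
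\end{lem}

\begin{proof}
Any $T$ with $p(T)=0$ arises from the chain in which $\LL_i=\bigoplus_{j\ge i}E_j$, the $b_i$ are the inclusions, and $a_i=\theta_{i-1}-T$. We show that every chain is isomorphic to one of these.

Put $T^{(i)}=\theta_i-b_{i+1}a_{i+1}\in\End(\LL_i)$, so that $T^{(0)}=T$ and $T^{(l)}=\theta_l$. Then
\[
a_ib_i=\theta_{i-1}-T^{(i)},\qquad b_ia_i=\theta_{i-1}-T^{(i-1)},
\]
whence $T^{(i-1)}b_i=b_iT^{(i)}$. Suppose that $i\ge1$ and that $\LL_i$ is the direct sum of the eigenspaces of $T^{(i)}$ for $\theta_i,\dots,\theta_l$, as is the case for $i=l$. Then $a_ib_i$ is invertible, so $b_i$ is injective and $\LL_{i-1}=\Ker a_i\oplus b_i\LL_i$. On $\Ker a_i$ the operator $T^{(i-1)}$ equals $\theta_{i-1}$. So the supposition holds for $i-1$, and $b_i\LL_i$ is the sum of the eigenspaces for $\theta_i,\dots,\theta_l$.

By descending induction, $p(T)=0$ and $b_1\cdots b_i$ identifies $\LL_i$ with $\bigoplus_{j\ge i}E_j$. Under these identifications $b_i$ is the inclusion and $a_i=\theta_{i-1}-T$.
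\end{proof}

Next let $V=\bigoplus_{i=0}^lW_i$ be a direct sum of projective $A$-modules. Expand an endomorphism of $V\otimes R_d$ as $C=\sum_kC_k\epsilon^k$ with $C_k\in\End_A(V)$. Let $C^+$, $C^\Delta$, $C^-$ consist of its blocks $W_i\to W_j$ with $i<j$, $i=j$, $i>j$ respectively, and put $C^{\off}=C^++C^-$. Let $\Theta$ act as $\theta_i$ on $W_i\otimes R_d$.

\begin{lem}\label{lem:tri}
The formula
\begin{equation}\label{eq:T}
T=(1+X)\bigl(\Theta+Y+(YX)^-\bigr)(1+X)^{-1}
\end{equation}
gives a bijection
\[
\{(X,Y)\mid X=X^+,\ Y=Y^-,\ X_0=Y_0=0\}\longrightarrow\{T\mid p(T)=0,\ T_0=\Theta_0\}
\]
with the following properties.
\begin{enumerate}
\item[\rm(a)] Let $1\le k\le d-1$. Then $T_k$ depends only on the $X_n,Y_n$ with $n\le k$. When those with $n<k$ are fixed, $(X_k,Y_k)\mapsto T_k^{\off}$ is a bijection onto the off-diagonal endomorphisms of $V$.
\item[\rm(b)] $T^\Delta=\Theta+[X,Y]^\Delta$.
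\end{enumerate}
\end{lem}

\begin{proof}
Put $S=Y+(YX)^-$. The operator $\Theta+S$ is block triangular with diagonal blocks $\theta_i$, so it is annihilated by $p$. Thus $p(T)=0$, and clearly $T_0=\Theta_0$. Expanding \eqref{eq:T} gives
\[
T_k=[X_k,\Theta_0]+Y_k+(\text{an expression in $\Theta$ and the $X_n,Y_n$ with $n<k$}).
\]
The commutator multiplies the block $W_i\to W_j$ of $X_k$ by $\theta_i(0)-\theta_j(0)\in\C^\times$. This proves (a).

Let $U$ satisfy $p(U)=0$ and $U_0=\Theta_0$. By (a), exactly one pair $(X,Y)$ has $T^{\off}=U^{\off}$. For bijectivity we must show that the block diagonal operator $D=U-T$ vanishes. If not, let $D_k$ be its first nonzero coefficient. It commutes with $\Theta_0$, so
\[
U^n-T^n=\sum_{r=0}^{n-1}U^rDT^{n-1-r}\equiv n\Theta^{n-1}D_k\epsilon^k\pmod{\epsilon^{k+1}}\qquad(n\ge1).
\]
Hence $0=p(U)-p(T)\equiv p'(\Theta)D_k\epsilon^k$. This is impossible, because $p'(\Theta)$ is invertible.

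For (b), put $P=(\Theta+S)(1+X)^{-1}$. Then
\[
P+PX=\Theta+S,\qquad T=P+XP=\Theta+S+[X,P].
\]
Since $X=X^+$, the first equation gives $P^-+(P^-X)^-=S=Y+(YX)^-$. The map $C\mapsto(CX)^-$ is nilpotent because $X_0=0$, so $P^-=Y$. The second equation now gives $T^\Delta=\Theta+[X,P^-]^\Delta=\Theta+[X,Y]^\Delta$.
\end{proof}

\subsection{Irregular legs and regularization}

\begin{defin}[\cite{TY}]
Let $0,1,\dots,l$ be distinct vertices, with $l>0$, and let $K$ be the set of remaining vertices. Then $1,\dots,l$ form an \emph{irregular leg} with \emph{base} $0$ if $d_0=1$, $d_1=\dots=d_l=d>1$, and the arrows of $\sQ$ meeting $\{1,\dots,l\}$ consist of exactly one arrow between $i-1$ and $i$ for each $1\le i\le l$.

The \emph{regularization} $\check\sQ$ has the same vertices as $\sQ$. To obtain it, remove these $l$ arrows; replace every arrow between $0$ and $K$ by $l+1$ copies, with the endpoint $0$ moved to $0,1,\dots,l$ in turn; and insert $d-2$ arrows $i\to j$ for all $0\le i<j\le l$. For $0\le i\le l$, set
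\[
\check d_i=1,\qquad \check v_i=v_i-v_{i+1},\qquad \check\lambda_i=\lambda_0+\sum_{j=1}^i\lambda_{j,d-1},
\]
where $v_{l+1}$ is read as $0$. On $K$, the entries of $\check\bd,\check\bv,\check\bl$ are those of $\bd,\bv,\bl$.
\end{defin}

\begin{proof}[Proof of Theorem~\ref{thm:reg}]
Reversing an arrow $h$ of $\sQ$ is compensated in \eqref{eq:mu} by changing the sign of $B_h$. So we may orient the leg as $0\to1\to\dots\to l$. Put $\theta_0=0$ and $\theta_i=\lambda_1+\dots+\lambda_i$. By hypothesis, the differences of these elements are units. We rewrite a family $\bB$ of type $(\bl,\bv)$ in three reversible steps.

\emph{Step 1: the leg.} Put $V=\V_0$, $\LL_0=V\otimes R_d$, and $\LL_i=\V_i$ for $1\le i\le l$. By Lemma~\ref{lem:adj} with $c=1$, the two maps between $V$ and $\V_1$ are $a_1\iota$ and $\pi b_1$. Call the other maps along the leg $a_i,b_i$. The equations at $1,\dots,l$ are then \eqref{eq:chain}. By Lemma~\ref{lem:leg}, the data along the leg amount to an operator $T=-b_1a_1$ with $p(T)=0$ whose eigenspaces $E_i$ have ranks $\check v_i$. In particular, both quiver schemes are empty if some $\check v_i$ is negative, and we assume that none is. Since $-\pi b_1a_1\iota=T_{d-1}$, the equation at $0$ is
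\begin{equation}\label{eq:zero}
T_{d-1}+m=-\lambda_0,\qquad\text{where } m=\sum_{t(h)=0,\ s(h)\in K}\sgn(h)B_hB_{\ov h}.
\end{equation}

\emph{Step 2: the operator.} Reducing $\LL_0=\bigoplus E_i$ modulo $\epsilon$ gives the unique decomposition $V=\bigoplus W_i$ for which $T_0=\Theta_0$, and $W_i$ has the same rank as $E_i$. By Lemma~\ref{lem:tri}, giving $T$ is thus the same as giving a decomposition of $V$ with ranks $\check v_i$ and a pair $(X,Y)$. By (a), the off-diagonal part of \eqref{eq:zero} has exactly one solution $(X_{d-1},Y_{d-1})$ for any values of the other data. We discard this equation together with these two unknowns. By (b), the diagonal part is
\begin{equation}\label{eq:diag}
m^\Delta+\sum_{k=1}^{d-2}[X_k,Y_{d-1-k}]^\Delta=-\lambda_0-\Theta_{d-1},
\end{equation}
in which the discarded unknowns do not occur.

\emph{Step 3: the new quiver.} Place $W_i$ at the vertex $i$ of $\check\sQ$ for $0\le i\le l$, and keep the data within $K$. The components of the maps between $V$ and the vertices of $K$ are the maps along the copied arrows. For $i<j$ and $1\le k\le d-2$, put the block $W_i\to W_j$ of $X_k$ on the $k$-th arrow $i\to j$, and the block $W_j\to W_i$ of $Y_{d-1-k}$ on its reverse. This matches the remaining data exactly with the modules and maps of a family for $(\check\sQ,\check\bd)$.

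The block of \eqref{eq:diag} on $W_i$ is the equation $\mu_i=-\check\lambda_i$ for $\check\sQ$. The equations at $K$ are unchanged, because a composite through $V$ is the sum of the composites through the $W_i$.

We have obtained a bijection between isomorphism classes of families of type $(\bl,\bv)$ for $(\sQ,\bd)$ and of type $(\check\bl,\check\bv)$ for $(\check\sQ,\check\bd)$. It commutes with base change, since it uses only polynomial formulas, direct sums and images of idempotents. Proposition~\ref{prop:fam} completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{B1} P.~Boalch, \emph{Symplectic manifolds and isomonodromic deformations}, Adv. Math. \textbf{163} (2001), 137--205.

\bibitem{B2} P.~Boalch, \emph{Irregular connections and Kac--Moody root systems}, arXiv:0806.1050.

\bibitem{CB} W.~Crawley-Boevey, \emph{On matrices in prescribed conjugacy classes with no common invariant subspace and sum zero}, Duke Math. J. \textbf{118} (2003), 339--352.

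\bibitem{CBH} W.~Crawley-Boevey and M.~P.~Holland, \emph{Noncommutative deformations of Kleinian singularities}, Duke Math. J. \textbf{92} (1998), 605--635.

\bibitem{CBK} W.~Crawley-Boevey and Y.~Kimura, \emph{On deformed preprojective algebras}, arXiv:2108.00795.

\bibitem{GLS} C.~Geiss, B.~Leclerc and J.~Schr\"oer, \emph{Quivers with relations for symmetrizable Cartan matrices I: Foundations}, Invent. Math. \textbf{209} (2017), 61--158.

\bibitem{HWW} T.~Hausel, M.~L.~Wong and D.~Wyss, \emph{Arithmetic and metric aspects of open de Rham spaces}, arXiv:1807.04057.

\bibitem{HY} K.~Hiroe and D.~Yamakawa, \emph{Moduli spaces of meromorphic connections and quiver varieties}, Adv. Math. \textbf{266} (2014), 120--151.

\bibitem{HJV} V.~Hoskins, J.~Jackson and T.~Vernet, \emph{Moduli spaces of representations of quivers with multiplicities via non-reductive GIT}, arXiv:2510.24559.

\bibitem{L} G.~Lusztig, \emph{Quiver varieties and Weyl group actions}, Ann. Inst. Fourier \textbf{50} (2000), 461--489.

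\bibitem{M} A.~Maffei, \emph{A remark on quiver varieties and Weyl groups}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{1} (2002), 649--686.

\bibitem{N} H.~Nakajima, \emph{Reflection functors for quiver varieties and Weyl group actions}, Math. Ann. \textbf{327} (2003), 671--721.

\bibitem{TY} R.~Terada and D.~Yamakawa, \emph{Symmetries of quiver schemes}, arXiv:2404.10424.

\bibitem{Y} D.~Yamakawa, \emph{Quiver varieties with multiplicities, Weyl groups of non-symmetric Kac--Moody algebras, and Painlev\'e equations}, SIGMA \textbf{6} (2010), 087.

\end{thebibliography}

\end{document}
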